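\documentclass[10pt,a4paper,reqno,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.3in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dc}[1]{\frac{\mathrm{d}#1}{2\pi\ii}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[The exact distribution of the multilayer process]{The stochastic heat equation, a triple Whittaker integral and the exact distribution of the multilayer process}
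\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every time $t>0$ and every $k$, we compute the joint law at a point of the first $k$ layers of the O'Connell--Warren multilayer process, or equivalently of the first $k$ curves of the KPZ line ensemble. The answer is an absolutely convergent $(2k-2)$-fold integral of Fredholm determinants, whose kernels differ by Gamma functions from the kernel that solves the KPZ equation. In particular we obtain the Laplace transform of the partition function of any number of non-intersecting continuum polymers. The proof rests on an extension of the Bump--Stade identity to a product of three Whittaker functions.
\end{abstract}

\maketitle

\section{Introduction}

Let $W$ be space-time white noise and let $p_t(x)=(2\pi t)^{-1/2}e^{-x^2/2t}$. The multilayer process of O'Connell and Warren \cite{OW16} is the family of chaos series
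\begin{equation}\label{eq:chaos}
Z_k(t,x,y)=p_t(x-y)^k\bigg(1+\sum_{m\ge1}\int_{0<s_1<\dots<s_m<t}\int_{\R^m}R^{(k)}_m(\mathbf s,\mathbf z)\,W^{\otimes m}(\mathrm d\mathbf s,\mathrm d\mathbf z)\bigg),
\end{equation}
$k\ge1$, in which $R^{(k)}_m$ is the $m$-point correlation function of $k$ non-intersecting Brownian bridges from $(0,x)$ to $(t,y)$. The first layer is the fundamental solution of the stochastic heat equation $\partial_tu=\frac12\partial_y^2u+u\dot W$. In general $Z_k$ is the partition function of $k$ continuum polymers that share an environment and avoid one another. Lun and Warren proved that the $Z_k$ are continuous and strictly positive \cite{LW15}, and that
\[
\tau_0=1,\qquad \tau_k=t^{-k(k-1)/2}\Big(\prod_{i=1}^{k-1}i!\Big)Z_k
\]
solve the two-dimensional Toda equations and evolve as a Markov process \cite{LW16}. We fix $t>0$ and study the random variables
\[
h_k=\log\frac{\tau_k(t,0,0)}{\tau_{k-1}(t,0,0)}+\frac t{24},\qquad k\ge1.
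\]
By the shear invariance of white noise, moving the endpoints to $x$ and $y$ only translates the joint law by $-(x-y)^2/2t$. Up to the constant $t/24$, the $h_k$ are the heights at the origin of the curves of the KPZ line ensemble \cite{CH16,Nic21}.

The law of $h_1$ was found in \cite{ACQ11,SS10,CLR10,Dot10}. We write the answer in a form close to that of \cite{BCF14}. For a meromorphic function $F$ put
\begin{equation}\label{eq:D}
D(F)=\det(I-\mathsf K_F)_{L^2(\frac14+\ii\R)},\qquad
\mathsf K_F(w,w')=\int_{-\frac14+\ii\R}\frac{F(w)}{F(z)}\,\frac{\pi}{\sin\pi(w-z)}\,\frac1{w'-z}\,\dc z .
\end{equation}
Vertical lines are oriented upwards, and the determinant is the Fredholm series with respect to $\mathrm dw/2\pi\ii$. Then
\begin{equation}\label{eq:ACQ}
\E\exp(-e^{h_1-r})=D(F_r),\qquad F_r(w)=e^{tw^3/6-rw}.
\end{equation}
The higher layers were introduced in order to understand the integrable structure behind this formula. O'Connell and Warren regard the sequence of layers at a point as the finite-time analogue of the Airy point process, and they single out the law of the multilayer process as a main thing to be understood \cite[Section 1]{OW16}.

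Several kinds of partial information are available. Integer moments are given by nested contour integrals \cite{BC14}, but already for $k=1$ they grow too quickly to determine the law. De Luca and Le Doussal used replica methods to obtain moments and large-time tails for the non-crossing probability and for $Z_k$ \cite{DL15,DL16,DL17}, and have recently considered two polymers on a cylinder \cite{DL26}. The ensemble is characterised abstractly by its top curve and its Gibbs property \cite{Dim22}. Dauvergne and Syed \cite{DS26} proved that $\E e^{h_{k+1}-h_k}=k/t$ and found the leading growth of $h_k$ as $k\to\infty$. As far as we know, no formula for the distribution of $Z_k$ or of $h_k$ has been found for any $k\ge2$. We give one for the joint distribution of any number of layers.

For $w\in\R^N$ write $\Sigma w=\sum w_i$, $\|w\|=\sum|w_i|$ and $w^*=(-w_N,\dots,-w_1)$. A scalar is added to a vector coordinatewise. The Whittaker functions $\psi_\lambda$, $\lambda\in\C^N$, are defined by $\psi_\lambda(w)=e^{\lambda w}$ for $N=1$ and by Givental's recursion
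\begin{equation}\label{eq:Givental}
\begin{gathered}
\psi_\lambda(w)=\int_{\R^{N-1}}Q_{\lambda_1}(w,y)\,\psi_{(\lambda_2,\dots,\lambda_N)}(y)\dd y,\\
Q_s(w,y)=\exp\Big(s(\Sigma w-\Sigma y)-\sum_{i=1}^{N-1}\big(e^{y_i-w_i}+e^{w_{i+1}-y_i}\big)\Big).
\end{gathered}
\end{equation}
The Sklyanin measure is $\mu_N(\mathrm d\lambda)=\frac1{N!}\prod_{i\ne j}\Gamma(\lambda_i-\lambda_j)^{-1}\prod_i\dc{\lambda_i}$. Finally, for $\lambda\in(\ii\R)^{2n}$ with distinct coordinates, define
\begin{equation}\label{eq:calD}
\begin{gathered}
\mathcal D(F;\lambda)=\sum_{\substack{S\subset\{1,\dots,2n\}\\|S|=n}}D(FG_{\lambda,S})\prod_{i\in S,\ j\notin S}\frac{\pi}{\sin\pi(\lambda_i-\lambda_j)},\\
G_{\lambda,S}(w)=\frac{\prod_{i\in S}\Gamma(\frac12+w-\lambda_i)}{\prod_{j\notin S}\Gamma(\frac12-w+\lambda_j)}.
\end{gathered}
\end{equation}
Our main result is the following.

\begin{theorem}\label{thm:main}
Let $t>0$ and $n\ge1$. The vector $(h_1,\dots,h_{n+1})$ has a smooth density $f_{n+1}$, and for all $r\in\R$ and $x\in\R^n$,
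\begin{equation}\label{eq:main}
\int_\R f_{n+1}(r+x,r+s)\,e^{-e^{s}}\dd s
=e^{\Sigma x+2e^{-x_n}}\int_{(\ii\R)^{2n}}\psi_\lambda(x,x^*)\,\mathcal D(F_r;\lambda)\,\mu_{2n}(\mathrm d\lambda).
\end{equation}
The integral on the right converges absolutely.
\end{theorem}

The left side is a density in $h_1,\dots,h_n$ and a Laplace transform, with parameter $e^{-r}$, in $e^{h_{n+1}}$. Since $r$ and $r+x$ vary independently, \eqref{eq:main} determines the joint law. For $n=0$, with the prefactor and the integration removed, it reads as \eqref{eq:ACQ}. Write $\mathcal P_n(r,x)$ for the right side of \eqref{eq:main}.

\begin{corollary}\label{cor}
For $r\in\R$ and $u>0$,
\begin{gather*}
\E\exp(-e^{h_{n+1}-r})=\int_{\R^n}\mathcal P_n(r,x)\dd x,\\
\E\exp\big(-u\,e^{(n+1)t/24}\,\tau_{n+1}(t,0,0)\big)=\frac1{n+1}\int_{\R^n}\mathcal P_n\Big(-\frac{\log u+\Sigma x}{n+1},\,x\Big)\dd x .
\end{gather*}
\end{corollary}

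For two layers the Whittaker function is a modified Bessel function, and
\[
\mathcal P_1(r,x)=\frac{e^{x+2e^{-x}}}{4\pi^2\ii}\int_{\R^2}(a-b)\,K_{\ii(a-b)}(2e^{-x})\,\big(D_{a,b}-D_{b,a}\big)\dd a\dd b,
\]
where $D_{a,b}$ is \eqref{eq:D} with $F(w)=e^{tw^3/6-rw}\,\Gamma(\frac12+w-\ii a)/\Gamma(\frac12-w+\ii b)$.

The proof goes through the log-gamma polymer, whose $N$ layers have a density that is the square of a wave function $\Psi$. For the first layer one pairs two Whittaker functions by the Bump--Stade identity \cite{OC12,COSZ14} and converts the result into a Fredholm determinant \cite{BCR13}. To reach further layers we integrate out the last $N-n$ coordinates of $\Psi^2$, but let the first $n$ coordinates differ in the two factors. The result is a reduced density matrix, a function of $2n$ variables whose diagonal is the quantity we want. We treat these variables as the positions of a single Toda chain of $2n$ particles. The Whittaker transform in them leads to an integral of three Whittaker functions, which can be evaluated in closed form.

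Section \ref{sec:description} states the resulting formula for the log-gamma polymer. Section \ref{sec:triple} evaluates the triple integral and proves a determinant identity. Section \ref{sec:proofs} combines the two and takes the continuum limit. Three estimates are proved in the Appendix.

\section{Description of the formula for the log-gamma polymer}\label{sec:description}

Put $\sigma(z)=\pi^{-1}\sin\pi z$. For finite lists $A,B$ of complex numbers we abbreviate $\Gamma(A-B)=\prod_{i,j}\Gamma(A_i-B_j)$, and likewise $\Gamma(1+A-B)$ and $\sigma(A-B)$. In this notation a single number is a list of length one. As the index of a Whittaker function, a number denotes a constant vector. For $x\in\R^a$ let
\[
\varpi(x)=\exp(-e^{-x_a}),\qquad v(x)=(x_a)_-+\sum_{i<a}(x_{i+1}-x_i)_+ .
\]
For an empty vector, $\varpi=1$, $v=0$ and $\psi=1$. We use the following known properties of Whittaker functions.

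\begin{itemize}
\item[(W1)] \cite{GLO08,OC12} The function $\psi_\lambda(w)$ is entire and symmetric in $\lambda$. For scalar $u$ we have $\psi_{\lambda+u}(w)=e^{u\Sigma w}\psi_\lambda(w)$ and $\psi_\lambda(w+u)=e^{u\Sigma\lambda}\psi_\lambda(w)$. Also $\psi_\lambda(w^*)=\psi_{-\lambda}(w)$, and $H\psi_\lambda=\frac12\sum\lambda_i^2\,\psi_\lambda$, where $H=\frac12\Delta-\sum_{i<N}e^{w_{i+1}-w_i}$.
\item[(W2)] \cite{STS94,KL01} The transform $\hat f(\lambda)=\int f\psi_\lambda$ extends to a unitary map from $L^2(\R^N)$ onto the symmetric functions in $L^2((\ii\R)^N,\mu_N)$.
\item[(W3)] (Bump--Stade \cite{Sta02,OSZ14}) If $\re(A_i-B_j)>0$ for all $i,j$, then $\int_{\R^N}\psi_{-A}\psi_B\,\varpi=\Gamma(A-B)$.
\item[(W4)] If $\lambda=(\lambda_1,\lambda')$ is real and $\lambda_1$ exceeds every entry of $\lambda'$, then as $w_1\uparrow\infty$,
\[
e^{-\lambda_1w_1}\psi_\lambda(w)\ \uparrow\ \Gamma(\lambda_1-\lambda')\,\psi_{\lambda'}(w_2,\dots,w_N).
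\]
Indeed $e^{-sw_1}Q_s$ increases to the kernel of the Baxter operator, which has eigenvalue $\Gamma(s-\lambda')$ on $\psi_{\lambda'}$ \cite{GLO08}.
\item[(W5)] \cite{Skl13,vDE15} With $e_S$ the indicator vector of $S\subset\{1,\dots,N\}$,
\[
e^{w_1+\dots+w_k}\psi_\lambda(w)=\sum_{|S|=k}\ \prod_{i\in S,\ j\notin S}\frac1{\lambda_i-\lambda_j}\ \psi_{\lambda+e_S}(w).
\]
\end{itemize}

The next two lemmas are proved in the Appendix.

\begin{lemma}\label{lem:bound}
Fix $a,c\ge0$, $\alpha<\beta$, $M>0$ and a multi-index $\nu$. If the real parts of $\lambda\in\C^{a+c}$ stay in a compact subset of $(\alpha,\beta)$, then for $x\in\R^a$ and $z\in\R^c$,
\[
|\partial^\nu\psi_\lambda(x,z^*)|\sqrt{\varpi(x)\varpi(z)}\lesssim(1+\|\lambda\|)^{|\nu|}\,e^{\beta\|x\|-\alpha\|z\|-Mv(x)-Mv(z)}.
\]
\end{lemma}

Note that $0\le\|x\|-\Sigma x\le2a\,v(x)$, and that $e^{x_{i+1}-x_i}$ and $e^{-x_a}$ are at most $e^{v(x)}$. Since $M$ is arbitrary, these factors, and the difference between $\Sigma x$ and $\|x\|$, never affect convergence. This is how we justify convergence, holomorphy and integration by parts for the integrals of Whittaker functions below.

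Let $\mathcal S(\R^d)$ be the space of smooth functions $f$ such that $e^{M\|w\|}\partial^\nu f(w)$ is bounded for all $M$ and $\nu$.

\begin{lemma}\label{lem:inversion}
If $f\in\mathcal S(\R^d)$, then $f(w)=\int_{(\ii\R)^d}\hat f(\lambda)\psi_{-\lambda}(w)\,\mu_d(\mathrm d\lambda)$ for every $w$, and the integral converges absolutely.
\end{lemma}

Now give the sites of $\{1,\dots,N\}^2$ independent weights whose reciprocals are Gamma variables of shape $2\theta$ and rate one. Consider $k$-tuples of disjoint up-right paths from $(1,1),\dots,(1,k)$ to $(N,N-k+1),\dots,(N,N)$, and let $\tau_k^N$ be the sum over such tuples of the product of the weights visited. Put $\tau_0^N=1$ and
\[
h_k^N=\log(\tau^N_k/\tau^N_{k-1})+m_N,\qquad m_N=2N\,\Gamma'(\theta)/\Gamma(\theta).
\]
By \cite{COSZ14,OSZ14}, the vector $(h^N_1,\dots,h^N_N)$ has density $\Psi_N^2$, where
\[
\Psi_N(m_N+w)=\Gamma(2\theta)^{-N^2/2}\,\psi_{-\theta}(w)\sqrt{\varpi(w)}.
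\]
For $n<N$, $r\in\R\cup\{\infty\}$ and $x,y\in\R^n$, the reduced density matrix is
\begin{equation}\label{eq:rho}
\rho^N_r(x,y)=\int_{\R^{N-n}}\Psi_N(x,w)\,\Psi_N(y,w)\,\exp(-e^{w_1-r})\dd w .
\end{equation}
Its diagonal has the meaning
\begin{equation}\label{eq:diag}
\rho^N_r(x,x)\dd x=\E\big[\exp(-e^{h^N_{n+1}-r});\ (h_1^N,\dots,h^N_n)\in\mathrm dx\big].
\end{equation}
Set $\omega(x)=e^{-\Sigma x/2}\varpi(x)$ and
\[
F^N_r(w)=e^{(m_N-r)w}\,\Gamma(\theta-w)^N/\,\Gamma(\theta+w)^N .
\]

\begin{theorem}\label{thm:finite}
Let $n\ge1$, $N\ge n+2$, $\theta\ge1$ and $r\in\R$. For $\lambda\in(\ii\R)^{2n}$ with distinct coordinates,
\begin{equation}\label{eq:finite}
\int_{\R^n}\int_{\R^n}\rho^N_r(r+x,r+y)\,\omega(x)\omega(y)\,\psi_\lambda(y,x^*)\dd x\dd y=\mathcal D(F^N_r;\lambda).
\end{equation}
\end{theorem}

By (W2), this identity determines $\rho^N_r$. It therefore gives the joint law of the first $n+1$ layers of the log-gamma polymer as well.

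\section{A triple Whittaker integral and Fredholm determinants}\label{sec:triple}

Fix integers $a,b,c\ge0$, and think of $x\in\R^a$, $y\in\R^b$ and $z\in\R^c$ as the three legs of a star. Any two legs form a chain, which carries a Whittaker function. For $A\in\C^{a+c}$, $B\in\C^{b+c}$ and $C\in\C^{a+b}$ define
\[
J(A,B,C)=\int\psi_A(x,z^*)\,\psi_B(z,y^*)\,\psi_C(y,x^*)\dd\mathfrak m,\qquad
\mathrm d\mathfrak m=e^{-\Sigma x}\varpi(x)\varpi(y)\varpi(z)\dd x\dd y\dd z .
\]
Call the parameters \emph{admissible} if all the numbers $A_i-B_j$, $B_j-C_k$ and $1+C_k-A_i$ have positive real part. By Lemma \ref{lem:bound}, these three conditions make the integrand decay exponentially in $z$, $y$ and $x$ respectively. So $J$ is holomorphic on the convex set of admissible parameters. All the exact formulas in this paper come from the following identity.

\begin{theorem}\label{thm:triple}
For admissible parameters with the entries of $C$ distinct,
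\begin{equation}\label{eq:triple}
J(A,B,C)=\Gamma(A-B)\sum_{\substack{C=V\sqcup U\\|V|=b,\ |U|=a}}\frac1{\sigma(V-U)}\,\frac{\Gamma(B-V)\,\Gamma(1+U-A)}{\Gamma(A-V)\,\Gamma(1+U-B)} .
\end{equation}
\end{theorem}

\begin{proof}
Denote the right side by $\tilde J$. We use induction on $a+c$, the case $a+c=0$ being (W3). Let $a+c\ge1$ and write $A=(s,A')$. By analytic continuation we may confine the other parameters to the polydisc
\[
\mathcal U=\big\{|A'_i-\tfrac13|<\tfrac1{10},\ \ |B_j|<\tfrac1{10},\ \ |C_k+\tfrac13|<\tfrac1{10}\big\}.
\]
Every $s$ in the strip $\Omega=\{\frac14\le\re s\le\frac12\}$ is then admissible. We show that $J(s)$ and $\tilde J(s)$ satisfy the same difference equation and have the same residues.

\emph{Step 1: a shift relation.} This is a version of the calculations in \cite{PG92,KL01}. For functions of $w\in\R^N$, define the operator $\sA_{[i,j]}(s)$ as a sum over the partitions of $\{i,\dots,j\}$ into singletons and adjacent pairs. Each partition contributes the product of $\partial_l-s$ over its singletons $\{l\}$ and of $e^{w_{l+1}-w_l}$ over its pairs $\{l,l+1\}$. The factors in each product commute, and an empty interval gives the identity.

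Let $p_l=e^{y_l-w_l}$ and $q_l=e^{w_{l+1}-y_l}$, with $p_N=q_0=0$. The kernel $Q_s$ is a product of functions of the individual $w_l$. When $\sA_{[i,j]}(s)$ acts on it, we may therefore replace $\partial_l-s$ by $p_l-q_{l-1}$. Also $e^{w_{l+1}-w_l}=p_lq_l$. Induction on the length of the interval gives
\[
\sA_{[1,m]}(s)Q_s=p_1\cdots p_m\,Q_s,\qquad \sA_{[m+1,N]}(s)Q_s=(-1)^{N-m}q_m\cdots q_{N-1}\,Q_s .
\]
In particular the polynomial $s\mapsto\sA_{[1,N]}(s)\psi_\lambda$ vanishes at $\lambda_1$, and by symmetry at every $\lambda_i$. Hence
\begin{equation}\label{eq:eigen}
\sA_{[1,N]}(s)\psi_\lambda=\prod_i(\lambda_i-s)\,\psi_\lambda .
\end{equation}
Moreover $p_1\cdots p_{m-1}Q_{s+1}=e^{w_m}q_m\cdots q_{N-1}Q_s$, so for $1\le m\le N$,
\begin{equation}\label{eq:shift}
\sA_{[1,m-1]}(s+1)\,\psi_{(s+1,\lambda')}=(-1)^{N-m}e^{w_m}\sA_{[m+1,N]}(s)\,\psi_{(s,\lambda')} .
\end{equation}

\emph{Step 2: the difference equation.} In the variables $x$, put $\sX=\sA_{[1,a]}(s)$ and $\sX'=e^{-x_a}\sA_{[1,a-1]}(s)$, with $\sX'=0$ if $a=0$. Define $\sY,\sY',\sZ,\sZ'$ in the same way on the other legs. A bar denotes the formal transpose, which replaces each $\partial$ by $-\partial$. A subscript $+$ means that $s$ is replaced by $s+1$. As operators,
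\begin{equation}\label{eq:conj}
\sX\varpi=\varpi(\sX+\sX'),\qquad \bar\sX\varpi=\varpi(\bar\sX-\bar\sX'),\qquad
\sX e^{-\Sigma x}=e^{-\Sigma x}\sX_+,\qquad \sX'e^{-\Sigma x}=e^{-\Sigma x}\sX'_+,
\end{equation}
while $\sX'$ and $\bar\sX'$ commute with $\varpi=\varpi(x)$. The same holds on the other legs.

On the chain $(z,y^*)$ the operator in \eqref{eq:eigen} is $\sZ\bar\sY+\sZ'\bar\sY'$, and on $(y,x^*)$ it is $\sY\bar\sX+\sY'\bar\sX'$. On $(x,z^*)$, taking $m=a$ and $m=a+1$ in \eqref{eq:shift} gives
\[
\sX'_+\psi_{A_+}=(-1)^c\,\bar\sZ\psi_A,\qquad \sX_+\psi_{A_+}=(-1)^{c-1}\bar\sZ'\psi_A .
\]
If $a=0$ or $c=0$, the missing relation is \eqref{eq:eigen}. Thus the function
\begin{align*}
\Phi_s&=\big[(\bar\sZ-\bar\sZ')\psi_A\big]\,\sY\psi_C+\big[\bar\sZ\psi_A\big]\,\sY'\psi_C\\
&=(-1)^c\Big(\big[(\sX_++\sX'_+)\psi_{A_+}\big]\,\sY\psi_C+\big[\sX'_+\psi_{A_+}\big]\,\sY'\psi_C\Big)
\end{align*}
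has two expressions. Let $\mathcal I(s)=\int\psi_B\Phi_s\dd\mathfrak m$. By the first expression, the Lebesgue density of $\psi_B\Phi_s\dd\mathfrak m$ is $O\big((1+|s|)^de^{-\varepsilon(\|x\|+\|y\|+\|z\|)}\big)$ for $s\in\Omega$, for some $d$ and $\varepsilon>0$. By the second, the same is true for $s\in\Omega-1$. For fixed $(x,y,z)$ this density is entire in $s$, with polynomial growth in vertical strips. By the Phragm\'en--Lindel\"of principle the bound holds throughout $-\frac34\le\re s\le\frac12$. So $\mathcal I$ is polynomially bounded on this strip, and inside it $\mathcal I$ is holomorphic jointly in $s$ and the parameters in $\mathcal U$.

For $s\in\Omega$, apply \eqref{eq:eigen} to $\psi_B$ inside $J(s)$ and integrate by parts in $y$ and $z$. By \eqref{eq:conj},
\[
\prod_j(B_j-s)\,J(s)=\int\psi_B\Big(\big[(\bar\sZ-\bar\sZ')\psi_A\big](\sY+\sY')\psi_C+\big[\bar\sZ'\psi_A\big]\sY'\psi_C\Big)\dd\mathfrak m=\mathcal I(s).
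\]
For $s\in\Omega-1$, apply \eqref{eq:eigen} to $\psi_C$ inside $J(s+1)$ and integrate by parts in $x$ only. This produces the second expression for $\Phi_s$, so
\[
\prod_k(C_k-s)\,J(s+1)=(-1)^c\,\mathcal I(s).
\]
These two formulas continue $J$ meromorphically to $-\frac34<\re s<\frac32$, with polynomial growth as $|\im s|\to\infty$, and show that
\begin{equation}\label{eq:difference}
\prod_k(C_k-s)\,J(s+1)=(-1)^c\prod_j(B_j-s)\,J(s).
\end{equation}
For generic parameters, the only possible poles in this strip are simple poles at the points $B_j$ and $1+C_k$. Each term of $\tilde J$ has these same properties, including \eqref{eq:difference}.

\emph{Step 3: the residues.} By symmetry it is enough to compare the residues at $B_1$ and at $1+C_1$. They are meromorphic on $\mathcal U$, so we may take all parameters real, with $B_1$ the strictly largest entry of $B=(B_1,B')$ and $C_1$ the strictly smallest entry of $C=(C_1,C')$.

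Suppose $c\ge1$ and let $s\downarrow B_1$. Integrating over all the variables except $z_1$, write $J(s)=\int_\R e^{(B_1-s)z_1}j_s(z_1)\dd z_1$. By (W4), its reflection under $w\mapsto w^*$, and monotone convergence, $j_s(z_1)$ increases to
\[
j_s(\infty)=\Gamma(A'-s)\,\Gamma(B_1-B')\,J(A',B',C).
\]
The region $z_1<0$ makes a bounded contribution to $J(s)$, because $\|z\|\le c\,v(z)$ there. Hence $\limsup(s-B_1)J(s)\le j_{B_1}(\infty)$. By monotonicity and Fatou's lemma, the lower limit is at least $j_{B_1}(z_1)$ for every $z_1$. So the residue is $j_{B_1}(\infty)$. In $\tilde J$, the factors under the sum that contain $s$ or $B_1$ cancel at $s=B_1$. Its residue is therefore $\Gamma(A'-B_1)\Gamma(B_1-B')\tilde J(A',B',C)$, and the two residues agree by induction.

If $c=0$ and $b\ge1$, the integral converges near $s=B_1$ and has no pole there. By the reflection formula for $\Gamma$, the residue of $\tilde J$ is a multiple of
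\[
\sum_{C=V\sqcup U}\frac{\sigma(A'-V)\,\sigma(B'-U)}{\sigma(V-U)},
\]
where $A'$ and $B'$ have $a-1$ and $b-1$ entries. As a function of $C_1$, each term has one more sine below than above. It is thus antiperiodic and tends to zero as $|\im C_1|\to\infty$. The poles at $C_1=C_k$ cancel in pairs, so the sum vanishes by Liouville's theorem.

Suppose $a\ge1$ and let $s\uparrow1+C_1$. The argument above, with $x_1$ in place of $z_1$, gives
\[
(1+C_1-s)J(s)\to\Gamma(1+C_1-A')\,\Gamma(C'-C_1)\,J(A',B,C').
\]
In $\tilde J$ only the terms with $U=(C_1,U')$ are singular. After multiplication by $1+C_1-s$, such a term converges to the corresponding term of $\tilde J(A',B,C')$ times
\[
\frac{\Gamma(1+C_1-A')\,\Gamma(U'-C_1)}{\sigma(V-C_1)\,\Gamma(1+C_1-V)}=\Gamma(1+C_1-A')\,\Gamma(C'-C_1).
\]
Again the residues agree by induction. If $a=0$, neither side has a pole at $1+C_1$.

\emph{Step 4: conclusion.} For generic parameters in $\mathcal U$, the function
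\[
g(s)=\big(J(s)-\tilde J(s)\big)\,\Gamma(1+B-s)\,\Gamma(s-C)
\]
is now holomorphic in $-\frac15<\re s<\frac9{10}$, a strip of width greater than one. By \eqref{eq:difference}, $g(s+1)=(-1)^{a+b+c}g(s)$, so $g$ extends to an entire function. There is at least one Gamma factor, so $g(s)\to0$ as $|\im s|\to\infty$. Hence $g=0$.
\end{proof}

Each term of \eqref{eq:triple} will produce one Fredholm determinant. For real $\kappa$, let $D_\kappa(F)$ denote \eqref{eq:D} with both lines translated by $\kappa$. The first half of the next proof follows Borodin, Corwin and Remenik \cite{BCR13}. The second half replaces their small closed contour by a vertical line, which is what the continuum limit requires.

\begin{lemma}\label{lem:fredholm}
Let $N\ge n+2$, $\theta\ge1$, $r\in\R$ and $U,V\in(\theta-\frac12+\ii\R)^n$. Let $B\in\R^N$ satisfy $|B_j-\theta|<\frac18$ for all $j$. Put
\[
\phi(z)=e^{rz}\,\Gamma(\theta+z)^N\,\frac{\Gamma(1+U-z)}{\Gamma(z-V)},\qquad F(z)=\frac{\Gamma(B-z)}{\phi(z)} .
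\]
Then
\begin{equation}\label{eq:fredholm}
\int_{(\theta+\frac14+\ii\R)^N}\Gamma(A-B)\prod_{i=1}^N\frac{\phi(A_i)}{\phi(B_i)}\ \mu_N(\mathrm dA)=D_{\theta-1/2}(F).
\end{equation}
\end{lemma}

\begin{proof}
By Stirling's formula, $|F(w)|\asymp|\im w|^{\mathrm{const}-2(N-n)\re w}$ as $|\im w|\to\infty$ in vertical strips. Suppose $w$ and $z$ run over vertical lines with $\re(w-z)=\frac12$, the first avoiding the poles of $F$ and the second its zeros. Then
\begin{equation}\label{eq:stirling}
\Big|\frac{F(w)}{F(z)\,\sigma(w-z)}\Big|\lesssim(1+|w|)^{-2}e^{-|w-z|}.
\end{equation}
By Hadamard's inequality the Fredholm series converges, locally uniformly in the parameters. So does the left side of \eqref{eq:fredholm}. Up to polynomial factors, its integrand decays like $e^{-\pi N|\im A_i|}$ in each variable, while the density of $\mu_N$ grows at most like $e^{\pi(N-1)|\im A_i|}$. We may therefore assume that the $B_j$ are distinct.

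Let $\gamma_k=-\operatorname{Res}_{B_k}F=\phi(B_k)^{-1}\prod_{j\ne k}\Gamma(B_j-B_k)$. Use the rational and trigonometric Cauchy determinants, together with $\Gamma(z)\Gamma(-z)=-1/(z\sigma(z))$. The left side of \eqref{eq:fredholm} becomes
\[
\frac1{N!}\int\det\Big[\frac1{B_j-A_i}\Big]\det\Big[\frac{\gamma_k}{\sigma(A_i-B_k)}\Big]\prod_i\frac1{F(A_i)}\dc{A_i}.
\]
By Andr\'eief's identity this is an $N\times N$ determinant of single integrals. Move their contour to $\ell=\theta-\frac34+\ii\R$. Since $1/F$ vanishes at each $B_j$, a pole is crossed only in the diagonal entries, and its residue is $1$. We obtain
\begin{equation}\label{eq:finitedet}
\det\Big[\delta_{jk}-\gamma_k\int_\ell\frac{1}{F(z)\,\sigma(B_k-z)\,(B_j-z)}\dc z\Big]_{j,k=1}^N .
\end{equation}

Let $\mathcal H\subset L^2(\ell)$ be the Hardy space of the half-plane to the right of $\ell$. The projection onto it is $\Pi g(w)=\int_\ell\frac{g(z)}{w-z}\dc z$. For $f\in\mathcal H$ and $z\in\ell$ put
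\[
Tf(z)=\int_{\ell+\frac12}\frac{F(w)f(w)}{F(z)\,\sigma(w-z)}\dc w,\qquad \cK=\Pi T .
\]
Write $\cK=\cK_1\cK_2$, where $\cK_2f$ is the restriction of $f(w)/(1+|w|)$ to $\ell+\frac12$. Both factors are Hilbert--Schmidt, by \eqref{eq:stirling} and the Cauchy formula. The kernel of $\cK_2\cK_1$ is conjugate to the transpose of the kernel defining $D_{\theta-1/2}(F)$. Hence $\cK$ is trace class and $\det(I-\cK)=D_{\theta-1/2}(F)$.

Next define $\cV f(w)=\beta(w)f(w+1)$, where
\[
\beta(w)=\frac{F(w+1)}{F(w)}=\frac{e^{-r}\prod_i(w-V_i)(U_i-w)}{(\theta+w)^N\prod_j(B_j-1-w)} .
\]
This function is bounded and holomorphic on the half-plane, and vanishes at infinity. So $\cV$ is bounded on $\mathcal H$ and $\|\cV^m\|^{1/m}\to0$.

Now move the contour in $Tf$ one unit to the right. We cross the poles $w=B_k$ and $w=z+1$, and the remaining integral is $-T\cV f$. Thus
\[
Tf(z)=\sum_k\frac{\gamma_kf(B_k)}{F(z)\,\sigma(B_k-z)}+\cV f(z)-T\cV f(z).
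\]
Applying $\Pi$ gives $\cK=\cK_0+\cV-\cK\cV$, where $\cK_0$ has finite rank and $\det(I-\cK_0)$ equals \eqref{eq:finitedet}. This shows that $\cV$ is trace class and that $(I-\cK)(I+\cV)=I-\cK_0$. Since $\cV$ is quasinilpotent, $\det(I+\cV)=1$, and the lemma follows.
\end{proof}

\section{The continuum limit and proof of theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Both sides depend on $m_N$ only through $r-m_N$, so we may replace $m_N$ by $0$. Fix $\lambda$, and let $L(\zeta)$ be the left side of \eqref{eq:finite} with $\lambda+\zeta$ in place of $\lambda$. By Lemma \ref{lem:bound}, $\rho^N_r(x,y)\lesssim e^{-(\theta-\varepsilon)(\|x\|+\|y\|)}$ for every $\varepsilon>0$, and $L$ is holomorphic for $|\re\zeta|<\theta+\frac12$.

First take $\re\zeta=\theta$. Put $B=(\theta,\dots,\theta)\in\R^N$ and $C=\lambda+\zeta-\frac12$. Substituting $w=r+z^*$ in \eqref{eq:rho} and using (W1), we get
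\[
L(\zeta)=\frac{e^{-N\theta r}}{\Gamma(2\theta)^{N^2}}\int_{\R^N}\Theta\,\Xi ,
\]
where $\Theta(w)=\psi_{-\theta}(r+w)\,\varpi(r+w)$ and
\[
\Xi(x,z^*)=e^{-\Sigma x}\varpi(x)\varpi(z)\int_{\R^n}\psi_B(z,y^*)\,\psi_C(y,x^*)\,\varpi(y)\dd y .
\]
Let $\alpha=\theta+\frac14$. By Lemma \ref{lem:bound}, both $e^{\alpha\Sigma w}\Xi(w)$ and $e^{-\alpha\Sigma w}\Theta(w)$ are $O(e^{-\|w\|/8})$. For $A\in(\alpha+\ii\R)^N$ the triple $(A,B,C)$ is admissible, with legs $(a,b,c)=(n,n,N-n)$. By the definition of $J$ and by (W3),
\[
\int\Xi\,\psi_A=J(A,B,C),\qquad \int\Theta\,\psi_{-A}=\prod_ie^{rA_i}\Gamma(\theta+A_i)^N .
\]
The Plancherel identity (W2) therefore gives
\[
L(\zeta)=\int_{(\alpha+\ii\R)^N}J(A,B,C)\prod_i\frac{e^{rA_i}\Gamma(\theta+A_i)^N}{e^{r\theta}\Gamma(2\theta)^N}\ \mu_N(\mathrm dA).
\]
Insert Theorem \ref{thm:triple} and apply Lemma \ref{lem:fredholm} to each term, with $V=(C_i)_{i\in S}$. The result is
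\begin{equation}\label{eq:shifted}
L(\zeta)=\sum_{|S|=n}D_\kappa(F_r^NG_{\lambda+\zeta,S})\prod_{i\in S,\ j\notin S}\frac1{\sigma(\lambda_i-\lambda_j)},
\end{equation}
with $\kappa=\theta-\frac12$.

It remains to continue this identity to $\zeta=0$. Whenever $0\le\kappa\le\theta-\frac12$ and $|\re\zeta-\kappa|<\frac34$, the function $F^N_rG_{\lambda+\zeta,S}$ has no pole on $\kappa+\frac14+\ii\R$ and no zero on $\kappa-\frac14+\ii\R$. By \eqref{eq:stirling}, the determinants in \eqref{eq:shifted} are then holomorphic in $\zeta$. They are also locally constant in $\kappa$, because each term of the Fredholm series is holomorphic under a common complex translation of its contours and is unchanged by an imaginary one. They therefore patch together to holomorphic functions on $-\frac34<\re\zeta<\theta+\frac14$. So \eqref{eq:shifted} holds at $\zeta=\kappa=0$, which is \eqref{eq:finite}.
\end{proof}

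From now on $\theta=\sqrt{2N/t}$ and $N\to\infty$. The asymptotic expansion of $\Gamma'/\Gamma$ gives
\begin{equation}\label{eq:mN}
m_N=2N\log(\theta-\tfrac12)+t/24+o(1).
\end{equation}
Convergence of the transforms in \eqref{eq:finite} would not by itself say anything about the diagonal of $\rho^N_r$. For that we need smoothness that is uniform in $N$. Put
\[
\chi_k(w)=e^{w_1+\dots+w_k},\qquad P_k=\partial_1+\dots+\partial_k,\qquad \cO_k=[H,\chi_k]=\chi_k^{1/2}P_k\,\chi_k^{1/2}.
\]
The proof of the next lemma adapts the nested contour integrals of \cite{BC14}.

\begin{lemma}\label{lem:moments}
For fixed $k$ and $m$, both $\|\cO_k^m\Psi_N\|_{L^2}$ and $\E\,\chi_k(h^N)^m$ stay bounded as $N\to\infty$. Moreover $\E\,\chi_k(h^N)\to e^{kt/24}\,\E\,\tau_k(t,0,0)$.
\end{lemma}

\begin{proof}
By (W1) and (W5), $\cO_k\psi_{-B}=\mathsf D\psi_{-B}$, where $\mathsf D$ acts on the variable $B$ by
\[
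\mathsf Df(B)=\sum_{|S|=k}\frac{\sum_{i\in S}(\frac12-B_i)}{\prod_{i\in S,\,j\notin S}(B_j-B_i)}\,f(B-e_S).
\]
Hence (W3) gives $\int\psi_{-\theta}\,\varpi\,\cO_k^m\psi_{-B}=\mathsf D^m\prod_j\Gamma(\theta+B_j)^N$, for generic $B$ near $(\theta,\dots,\theta)$ and large $N$.

Suppose that $f(B)=\prod_jg(B_j)$, and that $\eta(z)=g(z-\frac12)/g(z+\frac12)$ is rational and bounded at infinity. Closing contours to the right shows that
\[
\mathsf Df(B)=\frac{f(B)}{k!}\int(-\Sigma z)\prod_{i\ne j}(z_i-z_j)\prod_{i=1}^k\frac{\eta(z_i)}{\prod_j(B_j-\frac12-z_i)}\dc{z_i},
\]
over a vertical line to the right of the poles of $\eta$ and to the left of the points $B_j-\frac12$. The integrand is again a product over the $B_j$, with $\eta(z')$ replaced by $\eta(z')\prod_i\frac{z'-z_i}{z'-z_i-1}$. We iterate $m$ times and let $B\to(\theta,\dots,\theta)$. For large $N$ this gives
\begin{multline*}
\int\Psi_N\,\cO_k^m\Psi_N=\int\prod_{1\le a<b\le m}\ \prod_{i,j=1}^k\frac{z^b_j-z^a_i}{z^b_j-z^a_i-1}\\
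\times\prod_{a=1}^m\bigg(\frac{-\Sigma z^a}{k!}\prod_{i\ne j}(z^a_i-z^a_j)\prod_{i=1}^k\frac{e^{m_N}}{\big((\theta-\frac12)^2-(z^a_i)^2\big)^N}\dc{z^a_i}\bigg),
\end{multline*}
with $\re z_i^a=2a$. By \eqref{eq:mN}, the last fraction converges to $e^{t/24+tz^2/2}$, and on these lines it is $O\big((1+t(\im z)^2/2N)^{-N}\big)$. So the integral is bounded in $N$. Since $\cO_k$ is antisymmetric, using $2m$ in place of $m$ bounds $\|\cO_k^m\Psi_N\|^2_{L^2}$.

The same formula without the factors $-\Sigma z^a$ computes $\E\,\chi_k(h^N)^m$, which is therefore bounded too. For $m=1$ we move the line to $\ii\R$ and obtain the limit
\[
\frac{e^{kt/24}}{k!\,(2\pi)^k}\int_{\R^k}\prod_{i<j}(\xi_i-\xi_j)^2\,e^{-t\sum\xi_i^2/2}\dd\xi=e^{kt/24}(2\pi)^{-k/2}\,t^{-k^2/2}\prod_{i<k}i! .
\]
This is the stated value, because $\E Z_k(t,0,0)=(2\pi t)^{-k/2}$.
\end{proof}

\begin{lemma}\label{lem:convergence}
For every $k$, the vector $(h_1^N,\dots,h^N_k)$ converges in law to $(h_1,\dots,h_k)$.
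\end{lemma}

\begin{proof}
Corwin and Nica \cite{CN17} prove that $\tau^N_j/\E\tau^N_j$ converges in law to $Z_j(t,0,0)/p_t(0)^j$. They state the result for a single $j$, so we recall why their proof gives joint convergence. A bounded number of corner weights are visited by every tuple of paths, and the ratios of these weights to their means tend to one. What remains of $\tau_j^N/\E\tau^N_j$ is a polynomial chaos in the standardised weights. Its kernels are the correlation functions of $j$ non-intersecting random walk bridges. Under diffusive scaling these converge in $L^2$ to $R^{(j)}_m$, and the tails of the series are uniformly small \cite[Theorem 1.13 and Section 2]{CN17}. The bounded lattice shifts that relate different values of $j$ do not affect these limits. One concludes by \cite[Theorem 2.3]{CSZ17}, which gives joint convergence for any finite family of such series in the same variables.

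In our case the standardised weights have bounded fourth moments. The time step is $t/2N$ and the space step is $1/\theta$. The relative variance $1/(2\theta-2)$ of a weight is asymptotically half the space step, which gives noise of unit strength as in \eqref{eq:chaos}. The last assertion of Lemma \ref{lem:moments} identifies the normalisation, and we may take logarithms because $Z_j>0$.
\end{proof}

\begin{proposition}\label{prop:compact}
Let $n\ge1$ and $r\in\R\cup\{\infty\}$. Along a subsequence, $\rho^N_r$ converges locally uniformly and weakly in $L^2(\R^{2n})$ to a function $\rho_r\in\mathcal S(\R^{2n})$. This limit satisfies
\begin{equation}\label{eq:diaglimit}
\rho_r(x,x)\dd x=\E\big[\exp(-e^{h_{n+1}-r});\ (h_1,\dots,h_n)\in\mathrm dx\big].
\end{equation}
\end{proposition}

\begin{proof}
We have $\cO_k^j=\chi_k^j\prod_{l=0}^{j-1}(P_k+\frac k2+lk)$. So $P_k^m$ is a linear combination of the operators $\chi_k^{-j}\cO_k^j$ with $0\le j\le m$. Multiply $\Psi_N$ by a smooth cutoff in its first $n$ variables, of fixed shape and centred at $x\in\R^n$. By Lemma \ref{lem:moments}, for $k\le n$ the image of this product under $P_k^m$ has $L^2$ norm at most $e^{M_m(1+\|x\|)}$, uniformly in large $N$.

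After a linear change of variables, $P_1,\dots,P_n$ are the coordinate derivatives on $\R^n$. Taking Fourier transforms, we see that these bounds control all Sobolev norms. The Sobolev embedding for functions with values in $L^2(\R^{N-n})$ gives
\[
\|\partial_x^\nu\Psi_N(x,\cdot)\|_{L^2(\R^{N-n})}\le e^{M_\nu(1+\|x\|)},
\]
with $M_\nu$ independent of large $N$. By \eqref{eq:rho}, each derivative of $\rho_r^N$ therefore grows at most exponentially, uniformly in large $N$. The Arzel\`a--Ascoli theorem yields a smooth subsequential limit $\rho_r$ with the same bounds. Equation \eqref{eq:diaglimit} follows from \eqref{eq:diag} and Lemma \ref{lem:convergence}.

By the Cauchy--Schwarz inequality, $\rho_r^N(x,y)^2\le\rho^N_r(x,x)\rho^N_r(y,y)$. Hence $\|\rho^N_r\|_{L^2}\le1$, which gives the weak convergence. In the limit we also get
\[
\iint e^{M(\|x\|+\|y\|)}\rho_r(x,y)^2\dd x\dd y\le\big(\E\,e^{M(|h_1|+\dots+|h_n|)}\big)^2 .
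\]
The right side is finite for every $M$. Indeed $Z_k(t,0,0)$ has all positive moments by Lemmas \ref{lem:moments} and \ref{lem:convergence}, and all negative moments by Lemma \ref{lem:negative}. Thus the $L^2$ norm of $\rho_r$ on a unit cube decays faster than any exponential of the distance to the origin, while each Sobolev norm grows at most exponentially. The interpolation inequality $\|f\|_{H^j}^2\lesssim\|f\|_{L^2}\|f\|_{H^{2j}}$ on unit cubes now shows that $\rho_r\in\mathcal S(\R^{2n})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Proposition \ref{prop:compact} with $r=\infty$ and with $n+1$ in place of $n$. It shows that the density $f_{n+1}$ exists and belongs to $\mathcal S(\R^{n+1})$. For finite $r$, \eqref{eq:diaglimit} and continuity then identify the left side of \eqref{eq:main} as $\rho_r(r+x,r+x)$.

We next pass to the limit in the determinants. The Weierstrass product gives
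\[
F^N_0(w)=\prod_{j\ge0}\Big(\frac{\theta+j+w}{\theta+j-w}\,e^{-2w/(\theta+j)}\Big)^N .
\]
For fixed $w$ its logarithm is $\frac23Nw^3\sum_j(\theta+j)^{-3}+O(N\theta^{-4})$, which tends to $tw^3/6$. For a dominating function, fix $\xi\in\R$ and let $l(u)=\log(1+\xi^2/u^2)$. This is convex and decreasing on $(0,\infty)$, so
\[
\sum_{j\ge0}\big(l(\theta+j-\tfrac14)-l(\theta+j+\tfrac14)\big)\ge\frac12\sum_{j\ge0}\big(l(\theta+j-\tfrac14)-l(\theta+j+\tfrac34)\big)\ge\frac12\,l(\theta).
\]
It follows that
\[
|F_0^N(\tfrac14+\ii\xi)|\le F^N_0(\tfrac14)\,(1+t\xi^2/2N)^{-N/4}.
\]
Also $1/F_0^N(z)=F_0^N(-z)$, and $G_{\lambda,S}(w)$ and $1/G_{\lambda,S}(z)$ grow at most polynomially on the lines in \eqref{eq:D}. The kernels therefore converge pointwise and are $O((1+|w|)^{-2})$ uniformly in large $N$. By Hadamard's inequality and dominated convergence, $\mathcal D(F^N_r;\lambda)\to\mathcal D(F_r;\lambda)$.

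By Lemma \ref{lem:bound}, the function $\omega(x)\omega(y)\psi_\lambda(y,x^*)$ is square integrable. So the left side of \eqref{eq:finite} converges along the subsequence of Proposition \ref{prop:compact}. We conclude that the function $R$ on $\R^{2n}$ defined by
\[
R(y,x^*)=\rho_r(r+x,r+y)\,\omega(x)\omega(y)
\]
has Whittaker transform $\hat R(\lambda)=\mathcal D(F_r;\lambda)$. Each derivative of $\omega$ grows at most exponentially, so $R\in\mathcal S(\R^{2n})$. Apply Lemma \ref{lem:inversion} at the point $(x,x^*)$. This point is fixed by $w\mapsto w^*$, so $\psi_{-\lambda}=\psi_\lambda$ there. Dividing by $\omega(x)^2$ gives \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The first formula is the integral of \eqref{eq:main} over $x$. For the second, note that $e^{(n+1)t/24}\tau_{n+1}(t,0,0)=e^{h_1+\dots+h_{n+1}}$. Given $(h_1,\dots,h_n)=\xi$, we therefore use \eqref{eq:main} with $r=-\log u-\Sigma\xi$ and $x=\xi-r$. Then $r=-(\log u+\Sigma x)/(n+1)$ and $\mathrm d\xi=\mathrm dx/(n+1)$.
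\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:bound}]
Let $\varphi(u)=\max(\alpha u,\beta u)$. We first show, by induction on $N$, that for $w\in\R^N$,
\begin{equation}\label{eq:gauge}
|\partial^\nu\psi_\lambda(w)|\lesssim(1+\|\lambda\|)^{|\nu|}\exp\Big(\sum_i\varphi(w_i)-M\sum_{i<N}(w_{i+1}-w_i)_+\Big).
\end{equation}
The case $N=1$ is clear. Choose $\alpha<\alpha_1<\beta_1<\beta$ so that the real parts stay in a compact subset of $(\alpha_1,\beta_1)$, and define $\varphi_1$ accordingly. Put $u=\re\lambda_1$ and
\[
d=\sum_i\big((y_i-w_i)_++(w_{i+1}-y_i)_+\big).
\]
For any $M'$ we have $|\partial_w^\nu Q_{\lambda_1}|\lesssim(1+|\lambda_1|)^{|\nu|}e^{u(\Sigma w-\Sigma y)-M'd}$. Next,
\[
\varphi_1(y_i)-uy_i=(\beta_1-u)(y_i)_++(u-\alpha_1)(y_i)_- ,
\]
where $(y_i)_+\le(w_i)_++(y_i-w_i)_+$ and $(y_i)_-\le(w_{i+1})_-+(w_{i+1}-y_i)_+$. Summing over $i$,
\[
u(\Sigma w-\Sigma y)+\sum_i\varphi_1(y_i)\le\sum_i\varphi_1(w_i)+(\beta-\alpha)d .
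\]
By the inductive hypothesis, the differentiated integrand in \eqref{eq:Givental} is thus at most a constant times $(1+|\lambda_1|)^{|\nu|}\exp(\sum\varphi_1(w_i)-(M+1)d)$. Now $d\ge\sum(w_{i+1}-w_i)_+$ and $\int e^{-d}\dd y\le\prod(2+|w_i-w_{i+1}|)$. This polynomial is absorbed on replacing $\varphi_1$ by $\varphi$, which proves \eqref{eq:gauge}.

Finally take $w=(x,z^*)$. We have $\sqrt{\varpi(x)}\lesssim e^{-M(x_a)_-}$ and $(x_i)_-\le v(x)$, and likewise for $z$. So $\sum\varphi(w_i)$ differs from $\beta\|x\|-\alpha\|z\|$ by $O(v(x)+v(z))$. The lemma follows on enlarging $M$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:inversion}]
The operator $H$ preserves $\mathcal S(\R^d)$, and by \eqref{eq:gauge} we may integrate it by parts against $\psi_\lambda$. So (W1) and (W2) give $(1+\|\lambda\|)^j\hat f\in L^2(\mu_d)$ for every $j$.

Let $g$ be bounded, symmetric and compactly supported, and put $\check g(w)=\int g(\lambda)\psi_{-\lambda}(w)\,\mu_d(\mathrm d\lambda)$. Interior elliptic regularity, the Sobolev embedding and (W2) give
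\[
|\check g(w)|\lesssim\sum_{j\le d}\|H^j\check g\|_{L^2}\lesssim\|(1+\|\lambda\|)^{2d}g\|_{L^2(\mu_d)},
\]
locally uniformly in $w$. For fixed $w$, choose $g$ of modulus $|\hat f|\mathbf 1_{\|\lambda\|\le L}$ so that the integrand is nonnegative, and let $L\to\infty$. This proves absolute convergence. Choosing $g=\hat f\,\mathbf 1_{L<\|\lambda\|\le L'}$ shows that the truncated integrals converge locally uniformly. By (W2) they converge to $f$ in $L^2$, and hence everywhere.
\end{proof}

The last lemma uses a Gaussian concentration argument that goes back to Talagrand. Moreno Flores \cite{MF14} applied it to the first layer.

\begin{lemma}\label{lem:negative}
For all $k\ge1$ and $M>0$, we have $\E\,Z_k(t,0,0)^{-M}<\infty$.
\end{lemma}

\begin{proof}
Let $Y=Z_k(t,0,0)/p_t(0)^k$, with chaos decomposition $\sum_jY_j$. By Brownian scaling $\E Y_j^2$ is proportional to $t^{j/2}$, and $\sum_j\E Y_j^2$ is finite for every $t$ by \cite[Theorem 1.2]{OW16}. Hence $\Lambda=\sum_j(1+j)\E Y_j^2<\infty$.

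Take an orthonormal basis $(e_i)$ of $L^2((0,t)\times\R)$ consisting of smooth compactly supported functions. Let $g_i=W(e_i)$ and $L_i=\sum_{l\le k}\int_0^te_i(s,X^l_s)\dd s$, where $X^1,\dots,X^k$ are the non-intersecting bridges. Then
\[
Y^{(m)}:=\E[Y\mid g_1,\dots,g_m]=\E^X\exp\Big(\sum_{i\le m}\big(g_iL_i-\tfrac12L_i^2\big)\Big).
\]
Indeed, by \eqref{eq:chaos}, both sides have inner product $\E^X\exp(\sum a_iL_i)$ with each exponential $\exp(\sum_{i\le m}(a_ig_i-\frac12a_i^2))$.

So $\log Y^{(m)}$ is a convex function of $g\in\R^m$. Also $\E Y^{(m)}=1$ and $\E(Y^{(m)})^2+\E|\nabla Y^{(m)}|^2\le\Lambda$. By the Paley--Zygmund and Markov inequalities, there are $K$ and $\delta>0$, independent of $m$, such that the set $\mathcal G=\{Y^{(m)}\ge\frac12,\ |\nabla Y^{(m)}|\le K\}$ has probability at least $\delta$. By convexity,
\[
\log Y^{(m)}(g)\ge-\log2-2K\operatorname{dist}(g,\mathcal G).
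\]
Gaussian concentration gives $\log Y^{(m)}$ a sub-Gaussian lower tail, uniformly in $m$. Since $Y^{(m)}\to Y$ almost surely, the same holds for $\log Y$.
\end{proof}

\end{document}
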